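\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\rk}{\mathrm k}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RG}{\mathrm G}
\newcommand{\RR}{\mathrm R}
\newcommand{\RU}{\mathrm U}
\newcommand{\RB}{\mathrm B}
\newcommand{\RZ}{\mathrm Z}
\newcommand{\rn}{\mathbf n}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\wo}{\widehat{\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\re}{Re}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}

\title{A short proof of the uniqueness of Rankin-Selberg periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

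\begin{document}

\begin{abstract}
Chen and Sun proved that Rankin-Selberg periods for
$\GL_n(\rk)\times\GL_r(\rk)$ are unique up to a scalar, for every local field
$\rk$ of characteristic zero. We give a shorter proof, in which $r$ is raised
by one at a time. In the archimedean case the method also proves the
multiplicity one theorem on which the original argument rests.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Chen and Sun \cite{CS} on the
functionals attached to local Rankin-Selberg integrals. The field $\rk$ is
$\mathbb R$ or $\C$, except in Section \ref{secp}, which deals with
non-archimedean fields. By a Casselman-Wallach representation we mean a smooth
Fr\'echet representation of moderate growth whose Harish-Chandra module has
finite length; see \cite[Chapter 11]{Wa}.

Let $n>r\geq0$. Put $\RG_m:=\GL_m(\rk)$, placed in the upper left corner of
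$\RG_n$ when $m\leq n$. Let $\RU_r$ be the group of upper triangular unipotent
matrices in $\RG_n$ whose upper left block of size $r+1$ is the identity. The
Rankin-Selberg subgroup is
\[
 \RR_r:=\RG_r\ltimes\RU_r .
\]
Fix a non-trivial unitary character $\psi$ of $\rk$. A character of $\RR_r$ is
called generic if its restriction to $\RU_r$ is
\begin{equation}\label{gen}
 u\mapsto\psi(c_{r+1}u_{r+1,r+2}+\dots+c_{n-1}u_{n-1,n}),
 \qquad c_i\in\rk^\times .
\end{equation}
The integrals of \cite{JPS,Ja}, divided by the L-factor, transform under
$\RR_r$ by such characters. By the following theorem, this property determines
them up to a scalar.

\begin{introtheorem}[{\cite[Theorem A]{CS}}]\label{A}
Let $\pi$ and $\sigma$ be irreducible Casselman-Wallach representations of
$\RG_n$ and $\RG_r$, and let $\chi$ be a generic character of $\RR_r$. Then
\[
 \dim\Hom_{\RR_r}(\pi\wo\sigma,\chi)\leq1 .
\]
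\end{introtheorem}

Here $\RU_r$ acts trivially on $\sigma$. Two cases predate \cite{CS}. The case
$r=0$ is the uniqueness of Whittaker functionals \cite{Sh,CHM}. The case
$r=n-1$, from which our induction starts, is the following.

\begin{introtheorem}[\cite{AG,SZ}]\label{B}
If $\pi$ and $\sigma$ are irreducible Casselman-Wallach representations of
$\RG_n$ and $\RG_{n-1}$, then $\dim\Hom_{\RG_{n-1}}(\pi\wo\sigma,\C)\leq1$.
\end{introtheorem}

Chen and Sun reduce Theorem \ref{A} to the equal rank companion of Theorem
\ref{B}, by integrating a period against a representation induced from $\sigma$
and a generic representation of $\RG_{n-r}$. We keep the idea of such an
integral, which goes back to \cite{JSZ,LS}, but induce only from
$\RG_{r-1}\times\RG_1$ to $\RG_r$. One column of the unipotent group is then
left over, and it multiplies the integrand by additive characters. As in
\cite{JPS,Ja}, this gives decay by differentiation and non-vanishing by Fourier
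inversion. Schwartz induction, the Kirillov model and estimates of Whittaker
functions are not needed. Nor is the generic irreducibility of the induced
representation. In its place we let the parameter tend to $+\infty$, a device
familiar from the theory of intertwining integrals.

With Theorem \ref{B} quoted, the proof occupies Sections
\ref{sec2}--\ref{sec4}. The quotation can also be avoided: the appendix, which
is not needed otherwise, deduces Theorem \ref{B} from the classical case $r=0$.
It follows the plan of Chan's non-archimedean proof \cite{Ch2} (see also
\cite{MW}), in which an extreme inducing datum is exchanged for one in general
position. The archimedean results of \cite{Ch2} take multiplicity one as an
input. Archimedean exchange arguments are used for other branching problems in
\cite{CC,WZ}.

\section{Proof of Theorem \ref{A}}\label{sec2}

For an upper triangular unipotent $u\in\RG_n$, write
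$\psi(u):=\psi(\sum_iu_{i,i+1})$. Let $\RB_r(\pi,\sigma)$ be the space of
continuous bilinear forms $\mu$ on $\pi\times\sigma$ such that
\[
 \mu(gu.v,g.w)=\psi(u)\,\mu(v,w),\qquad g\in\RG_r,\ u\in\RU_r .
\]
Conjugation by a diagonal matrix makes all the $c_i$ in \eqref{gen} equal to
$1$, and $\chi|_{\RG_r}$ can be absorbed in $\sigma$. So we must show that
$\dim\RB_r(\pi,\sigma)\leq1$.

We compare the indices $r-1$ and $r$. Let $1\leq r\leq n-1$, and let $\sigma$
now be an irreducible Casselman-Wallach representation of $\RG_{r-1}$. Put
\[
 G:=\RG_r,\qquad H:=\RG_{r-1},\qquad
 Q:=\left\{q=\begin{bmatrix}h&0\\x&t\end{bmatrix}\in G\ \middle|\
 h\in H,\ t\in\rk^\times\right\}.
\]
The letters $h,t$ always denote these blocks of $q$. We write $\abs{\,\cdot\,}$
for Euclidean norms and $\abs{\,\cdot\,}_\rk$ for the normalized absolute value.
For $s\in\C$, the space
\[
 I_s:=\{f\in C^\infty(G;\sigma)\mid f(qg)=\abs t^s\,h.f(g),\ q\in Q,\ g\in G\}
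\]
is a Casselman-Wallach representation of $G$. As $G$ and $H$ are unimodular,
$H\backslash G$ has an invariant measure. For $\mu\in\RB_{r-1}(\pi,\sigma)$, set
\begin{equation}\label{zeta}
 \RZ_\mu(v,f):=\int_{H\backslash G}\mu(g.v,f(g))\rd g,
 \qquad v\in\pi,\ f\in I_s .
\end{equation}

Fix a finite dimensional subspace $F$ of $\RB_{r-1}(\pi,\sigma)$. The next two
propositions are proved in Sections \ref{sec3} and \ref{sec4}.

\begin{prp}\label{conv}
There is a real number $s_0$ such that, for $\re s>s_0$ and $\mu\in F$, the
integral \eqref{zeta} converges absolutely and $\RZ_\mu\in\RB_r(\pi,I_s)$.
\end{prp}

\begin{prp}\label{inj}
For all real $s>s_0$ outside a countable set, and for every non-zero closed
subrepresentation $\tau$ of $I_s$, the map
\[
 F\rightarrow\RB_r(\pi,\tau),\qquad\mu\mapsto\RZ_\mu|_{\pi\times\tau}
\]
is injective.
\end{prp}

Since $I_s$ has finite length, we may take $\tau$ irreducible. If Theorem
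\ref{A} holds for $r$, then $\dim F\leq1$, and so it holds for $r-1$. It holds
for $r=n-1$ by Theorem \ref{B}, hence for all $r$. \qed

\section{Proof of Proposition \ref{conv}}\label{sec3}

Let $K$ be the standard maximal compact subgroup of $G$, and let
$e:=(0,\dots,0,1)$ in the space $\rk^r$ of row vectors. The formula
\[
 f_s(g):=\abs{g^{-1}\,{}^te}^{-s}f(g)
\]
defines a $K$-equivariant topological isomorphism $f\mapsto f_s$ from $I_0$ to
$I_s$. Let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$.
Since $G=QK$, the moderate growth of $\pi$ and $\sigma$ gives
\begin{equation}\label{growth}
 \abs{\mu(g.v,f(g))}\leq\|g\|^c\,p(v)\,p'(f),\qquad v\in\pi,\ f\in I_0,
\end{equation}
with continuous seminorms $p,p'$ and one constant $c\geq0$ for all $\mu\in F$.

For a column vector $\xi$ of length $r$, let $u_\xi\in\RU_{r-1}$ be the identity
matrix with $\xi$ inserted above the diagonal in column $r+1$. Then
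$gu_\xi g^{-1}=u_{g\xi}$ for $g\in G$, so that
\begin{equation}\label{key}
 \mu(gu_\xi.v,w)=\psi(eg\xi)\,\mu(g.v,w).
\end{equation}
Applying the Laplacian in $\xi$ at $\xi=0$, we obtain a continuous operator $D$
on $\pi$ with
\begin{equation}\label{lap}
 \mu(g.Dv,w)=(1+\abs{eg}^2)\,\mu(g.v,w).
\end{equation}

By the Iwasawa decomposition, the integral over $H\backslash G$ may be taken
over
\begin{equation}\label{iwa}
 g=\rn_z\,a\,\kappa,\qquad
 \rn_z:=\begin{bmatrix}1_{r-1}&z\\0&1\end{bmatrix},
\end{equation}
with the measure $\mathrm dz\rd^\times\!a\rd\kappa$, where $a$ is a positive
scalar matrix in $G$ and $\kappa\in K$. (If $r=1$, then $z$ runs over a point.)
Put $\la z\ra:=(1+\abs z^2)^{1/2}$. Then
\[
 \abs{eg}=a,\qquad\abs{g^{-1}\,{}^te}=a^{-1}\la z\ra,\qquad
 \|g\|\leq2\la z\ra(a+a^{-1}).
\]
For every integer $j\geq0$, \eqref{growth} and \eqref{lap} now give
\begin{equation}\label{est}
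 \abs{\mu(g.v,f_s(g))}\leq2^c\,\la z\ra^{c-\re s}\,
 \frac{a^{\re s}(a+a^{-1})^c}{(1+a^2)^j}\,p(D^jv)\,p'(f).
\end{equation}
This is integrable if $\re s>s_0:=c+2r$ and $j$ is large. Thus $\RZ_\mu$ is a
continuous $G$-invariant form. It transforms by $\psi$ under $\RU_r$, because
$\RU_r\subset\RU_{r-1}$ and conjugation by $G$ preserves both $\RU_r$ and
$\psi|_{\RU_r}$. \qed

\section{Proof of Proposition \ref{inj}}\label{sec4}

\begin{lem}\label{four}
Let $\re s>s_0$, $\mu\in F$ and $f\in I_s$. If $\RZ_\mu(\,\cdot\,,f)=0$, then
\[
 \int\mu(\rn_z.v,f(\rn_z))\rd z=0\qquad\text{for all }v\in\pi .
\]
\end{lem}

\begin{proof}
The stabilizer of $e$ in $G$ is generated by $H$ and the $\rn_z$. A change of
variable in $z$ therefore shows that
\[
 \Phi(eg):=\abs{\det g}_\rk^{-1}\int\mu(\rn_zg.v,f(\rn_zg))\rd z
\]
is a well-defined function on $\rk^r\setminus\{0\}$. By \eqref{est} it is
continuous and integrable. By \eqref{key}, \eqref{iwa} and polar coordinates,
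\[
 \RZ_\mu(u_\xi.v,f)=\int_{\rk^r}\Phi(y)\,\psi(y\xi)\rd y
\]
for a suitable Haar measure. So the Fourier transform of $\Phi$ vanishes, and
$\Phi(e)=0$.
\end{proof}

Let $\mu_1,\dots,\mu_d$ be a basis of $F$.

\begin{lem}\label{schur}
If $w_1,\dots,w_d\in\sigma$ and $\sum_i\mu_i(\,\cdot\,,w_i)=0$, then every $w_i$
is zero.
\end{lem}

\begin{proof}
These tuples form a closed subrepresentation of $\sigma^d$. If it were non-zero,
then by Schur's lemma it would contain $\{(c_1w,\dots,c_dw)\mid w\in\sigma\}$
for some non-zero $(c_i)\in\C^d$. This would give $\sum_ic_i\mu_i=0$.
\end{proof}

For $v\in\pi$ and $\kappa\in K$, define a linear functional on $I_0^d$ by
\[
 J_s^{v,\kappa}(f^1,\dots,f^d):=
 \int\sum_i\mu_i(\rn_z.v,f^i(\rn_z\kappa))\,\la z\ra^{-s}\rd z .
\]
The sum is continuous in $z$, and is $O(\la z\ra^c)$ by \eqref{growth}. Hence
the integral is holomorphic for $\re s>s_0$. Let $s\to+\infty$ along the real
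axis. For fixed $\varepsilon>0$, the region $\abs z\geq2\varepsilon$ contributes
$O((1+4\varepsilon^2)^{-s/2})$, while $\gamma(s):=\int\la z\ra^{-s}\rd z$ is at
least a positive constant times $(1+\varepsilon^2)^{-s/2}$. Therefore
\[
 \lim_{s\to+\infty}\gamma(s)^{-1}J_s^{v,\kappa}(f^1,\dots,f^d)
 =\sum_i\mu_i(v,f^i(\kappa)).
\]
By Lemma \ref{schur}, these limit functionals separate the points of $I_0^d$.

Let $W$ be a $K$-isotypic component of $I_0^d$. It is finite dimensional, so we
can choose pairs $(v,\kappa)$ whose limit functionals form a basis of $W^*$. The
determinant on $W$ of the corresponding $J_s^{v,\kappa}$ is holomorphic in $s$
and non-zero for large real $s$. It thus has at most countably many zeros. There
are countably many $W$, and we take $s$ different from all these zeros.

Let $\mu=\sum_ic_i\mu_i\neq0$, and choose a non-zero $K$-isotypic vector
$f_s\in\tau$. By the choice of $s$, there are $v$ and $\kappa$ with
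\[
 0\neq J_s^{v,\kappa}(c_1f,\dots,c_df)
 =\int\mu(\rn_z.v,(\kappa.f_s)(\rn_z))\rd z .
\]
Then $\RZ_\mu(\,\cdot\,,\kappa.f_s)\neq0$ by Lemma \ref{four}, and
$\kappa.f_s\in\tau$. \qed

\section{The non-archimedean case}\label{secp}

In this section $\rk$ is a non-archimedean local field of characteristic zero.
We keep the notation above and drop the continuity conditions.

\begin{introtheorem}[{\cite[Theorem C]{CS}}]\label{C}
Let $\pi$ and $\sigma$ be irreducible admissible smooth representations of
$\RG_n$ and $\RG_r$, and let $\chi$ be a generic character of $\RR_r$. Then
\[
 \dim\Hom_{\RR_r}(\pi\otimes\sigma,\chi)\leq1 .
\]
\end{introtheorem}

The case $r=n-1$ is proved in \cite{AGRS}, and again in \cite{Ch2}. By
descending induction it suffices to prove the following. Related comparisons,
made with supercuspidal representations and the Bernstein decomposition, are in
\cite[Section 15]{GGP} and \cite{CS,Ch1}. Here one ramified character is enough.

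\begin{prp}
Let $1\leq r\leq n-1$. For each irreducible smooth representation $\sigma$ of
$H=\RG_{r-1}$, there is an irreducible smooth representation $\tau$ of
$G=\RG_r$ such that $\RB_{r-1}(\pi,\sigma)\cong\RB_r(\pi,\tau)$.
\end{prp}

\begin{proof}
Write $\ind$ for un-normalized induction with compact support. For
$y=(x,t)\in\rk^{r-1}\times\rk^\times$ and $q\in Q$, put
\begin{equation}\label{by}
 b_y:=\begin{bmatrix}1_{r-1}&0\\x&t\end{bmatrix},\qquad
 \delta(q):=\abs t_\rk^{r-1}\abs{\det h}_\rk^{-1}.
\end{equation}
Let $X\subset\RG_n$ be generated by the root subgroups in the positions $(r,j)$,
$j\neq r$. It is the unipotent radical of the stabilizer of the $r$-th
coordinate line. The Jacquet module $\pi_X$ is finitely generated over the Levi
subgroup, in which the elements $b_{(0,t)}$ are central. So they act trivially
on $\pi_X$ for all $t$ in some compact open subgroup of $\rk^\times$. Choose a
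character $\eta$ of $\rk^\times$ which is non-trivial on this subgroup. A
representation parabolically induced from an irreducible one becomes irreducible
after a generic unramified twist of the latter \cite[Th\'eor\`eme 3.2]{Sa}.
Twisting $\eta$, we may thus assume that $\tau:=\ind_Q^G(\sigma\otimes\eta)$ is
irreducible.

Let $V$ and $V'$ be the spaces of $\psi$-coinvariants of $\pi$ under $\RU_r$ and
$\RU_{r-1}$. By the Fourier transform on the group $\{u_\xi\}$, $V$ is the space
of compactly supported sections of a $G$-equivariant sheaf on $\rk^r$, and
$u_\xi$ acts on the stalk at $y$ by $\psi(y\xi)$ (see \cite[Section 5]{BZ}). The
stalk at $e$ is $V'$. The open set $\{t\neq0\}$ is the orbit
$eQ\cong H\backslash Q$. This gives an exact sequence of $Q$-modules
\[
 0\rightarrow\ind_H^QV'\rightarrow V\rightarrow V''\rightarrow0,
\]
where $V''$ is the space of sections over $\{t=0\}$.

The root subgroups $(r,j)$ with $j>r$ act trivially on $V''$. Hence the
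coinvariants of $V''$ under $\{b_{(x,1)}\}$ form a quotient of $\pi_X$. By the
choice of $\eta$, the coinvariants of $V''\otimes\eta$ under
$Y:=\{b_{(x,t)}\mid\abs t_\rk=1\}$ vanish. The group $Y$ is an increasing union
of compact subgroups, so taking $Y$-coinvariants is exact. It is normal in $Q$
and acts trivially on $\sigma$ and $\delta$. This gives the second isomorphism
below; the other two are Frobenius reciprocity \cite[Proposition 2.29]{BZ}:
\begin{align*}
 \RB_r(\pi,\tau)
 &\cong\Hom_Q(V\otimes\sigma\otimes\eta,\delta)\\
 &\cong\Hom_Q((\ind_H^QV')\otimes\sigma\otimes\eta,\delta)\\
 &\cong\Hom_H(V'\otimes\sigma,\C)=\RB_{r-1}(\pi,\sigma).\qedhere
\end{align*}
\end{proof}

\appendix
\section{Proof of Theorem \ref{B}}

Let $\rk$ be archimedean again, and let ``irreducible'' mean irreducible
Casselman-Wallach. Besides the basic theory of Harish-Chandra modules, we use
three standard results.
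\begin{enumerate}
\item[(i)] Uniqueness of Whittaker functionals: $\dim\RB_0(\pi,\C)\leq1$ for
irreducible $\pi$ \cite{Sh,CHM}.
\item[(ii)] The twist of an irreducible $\pi$ by $g\mapsto{}^tg^{-1}$ is its
contragredient $\pi^\vee$ \cite[Theorem 2.4.2]{AGS}.
\item[(iii)] Bruhat's Frobenius reciprocity (\cite{Br}, \cite[Section
5.3]{War}). Let $V$ and $W$ be smooth Fr\'echet representations of a Lie group
$L$ and of a closed subgroup $S$. Every invariant separately continuous bilinear
form on $V\times\ind_S^LW$ is $\int_{S\backslash L}\ell(g.v,f(g))$, for a unique
continuous bilinear form $\ell$ on $V\times W$ which transforms under $S$ so
that the integrand is a density.
\end{enumerate}

Let $\RG_r$ act on the Schwartz space $\mathcal S(\rk^r)$ by
$(g.\phi)(y)=\phi(yg)$. Define $\RB_n(\pi,\sigma)$ to be the space of continuous
$\RG_n$-invariant trilinear forms on $\pi\times\sigma\times\mathcal S(\rk^n)$.
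Propositions \ref{conv} and \ref{inj} hold for $r=n$ as well, once a factor
$\phi(eg)$ is inserted in \eqref{zeta}. Indeed, this factor supplies the decay
in \eqref{est}, and the integral in the proof of Lemma \ref{four} becomes
$\int\Phi(y)\phi(y)\rd y$; the $u_\xi$ were used nowhere else. Thus Theorem
\ref{B} will follow from
\begin{equation}\label{equal}
 \dim\RB_n(\pi,\sigma)\leq1\qquad
 \text{for irreducible representations $\pi,\sigma$ of $\RG_n$.}
\end{equation}

Define $b_y$, $\delta$ and $X$ as in Section \ref{secp}, for $1\leq r\leq n$.
For a character $\eta$ of $\rk^\times$, let
$\eta\times\sigma:=\ind_Q^G(\delta^{1/2}\otimes\sigma\otimes\eta)$ be the usual
normalized product. Define $\ex(\eta)\in\C$ by $\eta(a)=a^{\ex(\eta)}$ for
$a>0$, and call its image in $\C/\frac12\mathbb Z$ the class of $\eta$. By
Casselman's subrepresentation theorem, an irreducible $\pi$ embeds in some
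$\eta_1\times\dots\times\eta_n$. Let $\cl(\pi)$ be the multiset of the classes
of the $\eta_i$. It is determined by the infinitesimal character. Consequently
$\cl(\pi^\vee)=-\cl(\pi)$, and the classes of an irreducible subquotient of
$\eta\times\sigma$ are those of $\eta$ and $\sigma$ together.

Let $E(\pi)$ be the set of $\eta$ for which $\pi$ has a non-zero continuous
$X$-invariant functional $\lambda$ with
$\lambda(b_{(0,t)}.v)=\abs t_\rk^{(n-1)/2}\eta(t)\lambda(v)$. By conjugation,
this set does not depend on $r$.

\begin{lem}\label{exp}
The set $E(\pi)$ is finite, and the classes of its elements are exactly those
occurring in $\cl(\pi)$. If $\eta\in E(\pi)$, then $\pi^\vee$ is a quotient of
$\eta^{-1}\times\pi_1$ for some irreducible $\pi_1$.
\end{lem}

\begin{proof}
The coinvariants of the Harish-Chandra module of $\pi$ under the Lie algebra of
$X$ have finite length for $\RG_1\times\RG_{n-1}$ \cite[Chapter 4]{Wa}. If
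$\eta\in E(\pi)$, they have an irreducible quotient on which $\RG_1$ acts by
$\abs{\,\cdot\,}_\rk^{(n-1)/2}\eta$. So $E(\pi)$ is finite. By Frobenius
reciprocity and the Casselman-Wallach theorem, $\pi$ then embeds in some
$\eta\times\pi_1^\vee$. This gives the last assertion, and shows that the class
of $\eta$ occurs in $\cl(\pi)$.

Conversely, $\eta\times\eta'\cong\eta'\times\eta$ if the classes differ
\cite[Theorems 5.11 and 6.2]{JL}. In $\eta_1\times\dots\times\eta_n$, the first
character of a given class can therefore be moved to the front. Evaluation at
the identity shows that it lies in $E(\pi)$.
\end{proof}

The next lemma reverses the construction of Section \ref{sec2}.

\begin{lem}\label{down}
Let $1\leq r\leq n$, and let $\sigma$ be an irreducible representation of
$\RG_{r-1}$. Assume that
\[
 (\eta m)^{-1}\abs{\,\cdot\,}_\rk^{(r-n)/2}\notin E(\pi)
\]
for every monomial $m(t)=t^i\bar t^j$, $i,j\geq0$. Then
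$\RB_r(\pi,\eta\times\sigma)$ embeds in
$\RB_{r-1}(\pi,\sigma\otimes\abs{\det}_\rk^{-1/2})$.
\end{lem}

\begin{proof}
We first embed $\RB_r(\pi,\eta\times\sigma)$ in the space of continuous
trilinear forms $T$ on $\pi\times\sigma\times\mathcal S(\rk^r)$ with
\begin{align}
 T(q.v,h.w,q.\phi)&=\delta(q)^{1/2}\eta(t)^{-1}\,T(v,w,\phi),
   &&q\in Q,\label{T1}\\
 T(uu_\xi.v,w,\phi)&=\psi(u)\,T(v,w,\psi_\xi\phi),
   &&u\in\RU_r.\label{T2}
\end{align}
Here $\psi_\xi(y):=\psi(y\xi)$, and \eqref{T2} is omitted if $r=n$. For $r=n$
this is (iii). For $r<n$, apply (iii) to the Hausdorff
$(\RU_r,\psi)$-coinvariants of $\pi$. It gives a form $\ell$ on
$\pi\times\sigma$ transforming by $\delta^{1/2}\eta^{-1}$ under $Q$ and by
$\psi$ under $\RU_r$. Put
\[
 T(v,w,\phi):=\int\ell(u_\xi.v,w)\,\hat\phi(\xi)\rd\xi,
 \qquad\text{where }\phi=\int\hat\phi(\xi)\,\psi_\xi\rd\xi .
\]
This converges by moderate growth, satisfies \eqref{T1} and \eqref{T2}, and
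determines $\ell$.

Now apply (iii) to the open orbit $\{t\neq0\}\cong H\backslash Q$. For $\phi$
with compact support in it, \eqref{T1} yields
\[
 T(v,w,\phi)=\int\mu(b_y.v,w)\,\phi(y)\,\eta(t)\abs t_\rk^{-(r+1)/2}\rd y,
\]
for a unique continuous form $\mu$, and
$\mu(h.v,h.w)=\abs{\det h}_\rk^{1/2}\mu(v,w)$. Comparing the continuous
integrands in \eqref{T2} at $y=e$ shows that $\mu$ transforms by $\psi$ under
$\RU_{r-1}$. So $\mu\in\RB_{r-1}(\pi,\sigma\otimes\abs{\det}_\rk^{-1/2})$.

Suppose that $\mu=0$ and $T\neq0$. The distributions $T(v,w,\cdot)$ are then
supported on $\{t=0\}$, and by continuity their orders are bounded independently
of $v,w$. Hence there is a monomial $m$ of largest degree for which
\[
 T'(v,w,\phi):=T(v,w,m\phi),\qquad\phi\in C_c^\infty(\rk^r),
\]
is not identically zero. As $T'$ kills all multiples of $t$ and $\bar t$, it
depends only on $\phi|_{t=0}$. This restriction is unchanged by the action of
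$b_y$. Since $b_y.(m\phi)=m(t)\,m\cdot(b_y.\phi)$ for $y=(x,t)$, \eqref{T1}
gives
\[
 T'(b_y.v,w,\phi)=\abs t_\rk^{(r-1)/2}(\eta m)(t)^{-1}\,T'(v,w,\phi).
\]
By \eqref{T2}, $T'$ is also invariant under the root subgroups $(r,j)$ with
$j>r$, because $\psi_\xi=1$ on $\{t=0\}$ for $\xi\in\rk\,{}^te$. A non-zero
functional $T'(\,\cdot\,,w,\phi)$ is therefore $X$-invariant, and it contradicts
the assumption.
\end{proof}

We prove \eqref{equal} by induction on the number $N$ of pairs of equal entries,
one from $\cl(\pi)$ and one from $\cl(\sigma^\vee)$.

Let $N=0$. By Lemma \ref{exp}, $\sigma$ is a quotient of some
$\eta\times\sigma_1$ with $\sigma_1$ irreducible, and no element of $E(\pi)$ has
the class of $\eta^{-1}$. So Lemma \ref{down} embeds $\RB_n(\pi,\sigma)$ in
$\RB_{n-1}(\pi,\sigma_1\otimes\abs{\det}_\rk^{-1/2})$. The twist does not change
the classes, so the two multisets are still disjoint and the step can be
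repeated. After $n$ steps we reach $\RB_0(\pi,\C)$, and (i) applies.

Let $N>0$, and fix a class common to $\cl(\pi)$ and $\cl(\sigma^\vee)$. Let
$\alpha$ and $\beta$ be the least values of $\re\ex$ on the elements of this
class in $E(\pi)$ and in $E(\sigma^\vee)$, respectively. By (ii) and the Fourier
transform on $\mathcal S(\rk^n)$,
\[
 \RB_n(\pi,\sigma)\cong\RB_n(\sigma^\vee\otimes\abs{\det}_\rk,\pi^\vee).
\]
This substitution preserves $N$ and replaces $(\alpha,\beta)$ by
$(\beta+[\rk:\mathbb R],\alpha)$. We may therefore assume that $\beta<\alpha$.

Take $\eta^{-1}\in E(\sigma^\vee)$ in the fixed class with
$\re\ex(\eta^{-1})=\beta$. Then $\sigma$ is a quotient of $\eta\times\sigma_1$
with $\sigma_1$ irreducible. Each $(\eta m)^{-1}$ lies in the fixed class and
has $\re\ex\leq\beta<\alpha$, so it is not in $E(\pi)$. By Lemma \ref{down},
\[
 \RB_n(\pi,\sigma)\hookrightarrow
 \RB_{n-1}(\pi,\sigma_1\otimes\abs{\det}_\rk^{-1/2}).
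\]
By Proposition \ref{inj} for $r=n$, any finite dimensional subspace of the right
side embeds in $\RB_n(\pi,\tau)$, where $\tau$ is irreducible and $\cl(\tau)$
consists of $\cl(\sigma_1)$ and the class of $s$. Excluding countably many more
values of $s$, we may assume that the class of $-s$ is not in $\cl(\pi)$. The
pair $(\pi,\tau)$ then has a smaller $N$, so $\dim\RB_n(\pi,\tau)\leq1$. This
proves \eqref{equal}, and with it Theorem \ref{B}. \qed

\begin{thebibliography}{AGRS}

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \textit{Multiplicity one theorem
for $(\GL_{n+1}(\mathbb R),\GL_n(\mathbb R))$}, Selecta Math. 15 (2009),
271--294.

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann,
\textit{Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434.

\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch and E. Sayag,
\textit{$(\GL_{n+1}(F),\GL_n(F))$ is a Gelfand pair for any local field $F$},
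Compos. Math. 144 (2008), 1504--1524.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \textit{Representations
of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Uspekhi
Mat. Nauk 31:3 (1976), 5--70.

\bibitem[Br]{Br} F. Bruhat, \textit{Sur les repr\'esentations induites des
groupes de Lie}, Bull. Soc. Math. France 84 (1956), 97--205.

\bibitem[CHM]{CHM} W. Casselman, H. Hecht and D. Mili\v ci\'c, \textit{Bruhat
filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68
(2000), 151--190.

\bibitem[Ch1]{Ch1} K. Y. Chan, \textit{Restriction for general linear groups:
the local non-tempered Gan-Gross-Prasad conjecture (non-Archimedean case)},
arXiv:2006.02623.

\bibitem[Ch2]{Ch2} K. Y. Chan, \textit{Ext-multiplicity theorem for standard
representations of $(\GL_{n+1},\GL_n)$}, arXiv:2104.11528.

\bibitem[CC]{CC} C. Chen and R. Chen, \textit{Non-tempered Gan-Gross-Prasad
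conjecture for Archimedean general linear groups}, arXiv:2507.04355.

\bibitem[CS]{CS} F. Chen and B. Sun, \textit{Uniqueness of Rankin-Selberg
periods}, Int. Math. Res. Not. (2015), 5849--5873; arXiv:1311.5321.

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \textit{Symplectic
local root numbers, central critical L-values, and restriction problems in the
representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

\bibitem[Ja]{Ja} H. Jacquet, \textit{Archimedean Rankin-Selberg integrals},
Contemp. Math. 489 (2009), 57--172.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \textit{Automorphic Forms on
$\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[JPS]{JPS} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika,
\textit{Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[JSZ]{JSZ} D. Jiang, B. Sun and C.-B. Zhu, \textit{Uniqueness of Bessel
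models: the Archimedean case}, Geom. Funct. Anal. 20 (2010), 690--709.

\bibitem[LS]{LS} Y. Liu and B. Sun, \textit{Uniqueness of Fourier-Jacobi models:
the Archimedean case}, J. Funct. Anal. 265 (2013), 3325--3344.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \textit{La conjecture
locale de Gross-Prasad pour les groupes sp\'eciaux orthogonaux: le cas
g\'en\'eral}, Ast\'erisque 347 (2012), 167--216.

\bibitem[Sa]{Sa} F. Sauvageot, \textit{Principe de densit\'e pour les groupes
r\'eductifs}, Compos. Math. 108 (1997), 151--184.

\bibitem[Sh]{Sh} J. A. Shalika, \textit{The multiplicity one theorem for
$\GL_n$}, Ann. of Math. 100 (1974), 171--193.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \textit{Multiplicity one theorems: the
Archimedean case}, Ann. of Math. 175 (2012), 23--44.

\bibitem[Wal]{Wa} N. Wallach, \textit{Real Reductive Groups I, II}, Academic
Press, 1988 and 1992.

\bibitem[War]{War} G. Warner, \textit{Harmonic Analysis on Semi-Simple Lie
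Groups I}, Springer, 1972.

\bibitem[WZ]{WZ} K. Wu and H. Zhang, \textit{Archimedean Bernstein-Zelevinsky
theory and homological branching laws}, arXiv:2509.08719.

\end{thebibliography}
\end{document}
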